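# The boundary measure of a branching random walk: convergence without moments, Lebesgue decomposition, and the entropy threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candellero and Hutchcroft proved that, under the $L\log L$ condition, a rescaled supercritical branching random walk converges to a random measure on the Martin boundary. We prove almost sure convergence of the empirical distribution for every supercritical offspring law, even of infinite mean, and determine the Lebesgue decomposition of the limit with respect to harmonic measure. For a walk on a group with entropy $h>0$ and finite offspring mean $m$, the limit is absolutely continuous if $m>e^h$ and the $L\log L$ condition holds. It is singular in every other case, including $m=e^h$. This answers a question of Brieussel, Kaiser, Klötzer and Sava-Huss. On hyperbolic groups we also compute the dimension of the limit.

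## 1. Introduction

### 1.1 Setting

Let $P$ be an irreducible transient Markov kernel on a countable set $S$ with base point $o$. Write $\mathbf P_x$ for the law of the chain $(X_n)$ started at $x$. Let $\overline S$ be any metrizable compactification in which $X_n$ converges almost surely to a boundary point $X_\infty$. The Martin compactification is one example.

Let $\nu_x$ be the law of $X_\infty$ under $\mathbf P_x$, and let $\nu=\nu_o$ be the harmonic measure. Since $\nu_x=\sum_yP(x,y)\nu_y$, these measures are equivalent. We choose versions of
$$K(x,\xi)=\frac{d\nu_x}{d\nu}(\xi)$$
such that each $K(\cdot,\xi)$ is positive and harmonic, with $K(o,\xi)=1$. On the Martin boundary, $K$ agrees $\nu$-a.e. with the Martin kernel.

Let $T$ be a Galton–Watson tree whose offspring variable $L$ has law $\mu$ on $\{0,1,2,\dots\}$ and mean $m\in(1,\infty]$. The root is placed at $o$. The children of a particle $v$ take independent $P$-steps from its position $X(v)$. Let $L_v$ be the number of children of $v$, let $Z_n$ be the size of generation $n$, and put
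$$B_n=\sum_{|v|=n}\delta_{X(v)},\qquad U_n=B_n/Z_n .$$
We write $\mathbb P$ for the law of the process and $\mathbb P^*$ for its law conditioned on survival. The *$L\log L$ condition* is $\mathbb E[L\log^+L]<\infty$.

### 1.2 Previous results

* Candellero and Hutchcroft [CH] proved under the $L\log L$ condition that $m^{-n}B_n$ converges weakly almost surely to a measure $\mathbf W$ on the Martin boundary, with $\mathbb E\mathbf W=\nu$. They suggested that $\mathbf W$ might always be singular to $\nu$ on nonamenable groups. They also asked for its dimension on hyperbolic groups (Problem 4.3).
* Kaimanovich and Woess [KW] independently proved convergence for general compactifications. They allow site-dependent branching with constant mean, which we do not consider, and they assume a uniform $L\log L$ condition.
* Geldbach [Ge] treated binary branching Brownian motion of rate $\beta$ in the hyperbolic plane. The limit has dimension $\min(2\beta,1)$, and it has a density when $\beta>1/2$. He left open absolute continuity at $\beta=1/2$ and the case of hyperbolic groups.
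* Brieussel, Kaiser, Klötzer and Sava-Huss [BKKS] considered walks of finite entropy on countable groups, with $L\ge1$ and $\mathbb EL^2<\infty$. They proved that the Shannon entropy of $U_n$ grows at rate $\min(\log m,h)$, where $h$ is the Avez entropy. They asked whether the limit measure is singular for $m\le e^h$ and absolutely continuous for $m>e^h$.

### 1.3 New results

Let $\partial T$ be the set of rays $\eta=(\eta_0,\eta_1,\dots)$ from the root. For a measure $\theta$ on $\partial T$, let $\theta(v)$ be the mass of the rays through $v$. Let $Z_k(v)$ be the number of descendants of $v$ in generation $k$. Put $\Xi(\eta)=\lim_nX(\eta_n)$ when this limit exists.

**Theorem 1 (no moment assumption).** *Let $1<m\le\infty$. Then $\mathbb P^*$-almost surely the limits $\theta(v)=\lim_kZ_k(v)/Z_k$ define a probability measure $\theta$ on $\partial T$, the map $\Xi$ is defined $\theta$-a.e., and*
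$$U_n\longrightarrow \mathbf U:=\Xi_*\theta\qquad\text{weakly on }\overline S .$$
*Moreover $\mathbb E^*[\mathbf U\mid T]=\nu$. In particular, $\mathbf U$ is carried by the support of $\nu$.*

Under the $L\log L$ condition this recovers the theorem of [CH], with $\mathbf W=W\mathbf U$ and $W=\lim m^{-n}Z_n$. If $m<\infty$ and the condition fails, the limit in [CH] is zero, whereas $\mathbf U$ is always a probability measure.

Let $\mathbb Q$ be the law obtained by sampling the process from $\mathbb P^*$ and then a ray $\eta$ from $\theta$. Under $\mathbb Q$, the path $X_n:=X(\eta_n)$ has law $\mathbf P_o$ and is independent of $(T,\eta)$. Define
$$a_n=\theta(\eta_n)-\theta(\eta_{n+1}),\qquad a_\infty=\theta(\{\eta\}),$$
$$I(\eta)=\sum_{n\ge0}a_nK(X_n,X_\infty)+a_\infty\lim_nK(X_n,X_\infty).$$
The last limit exists in $(0,\infty]$ almost surely (see Sections 3 and 5), and $0\cdot\infty=0$. Let $\mathbf U=\mathbf U_{ac}+\mathbf U_s$ be the Lebesgue decomposition with respect to $\nu$.

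**Theorem 2 (Lebesgue decomposition).**

*(a) Let $1<m\le\infty$. Then $\mathbb P^*$-almost surely*
$$\mathbf U_{ac}=\Xi_*(\theta|_{\{I<\infty\}}),\qquad \mathbf U_s=\Xi_*(\theta|_{\{I=\infty\}}),$$
*and the density of $\mathbf U_{ac}$ is $D(\xi)=\lim_n\sum_xU_n(x)K(x,\xi)$.*

*(b) Assume the $L\log L$ condition and let $\psi(t)=\mathbb E[L\min(1,tL)]$. Then $\{I<\infty\}$ coincides $\mathbb Q$-almost surely with the event*
$$\mathcal R=\Big\{\sum_n\psi\big(m^{-n}K(X_n,X_\infty)\big)<\infty\Big\}.$$
*Hence $\mathbb E\,\mathbf W_{ac}(A)=\mathbf P_o(\{X_\infty\in A\}\cap\mathcal R)$ for every Borel set $A$. On the Martin boundary there is a deterministic Borel set $R$ such that $\mathbf W_{ac}=\mathbf W|_R$ almost surely.*

If $\mathbb EL^2<\infty$, then $\mathcal R$ is simply the event $\sum_nm^{-n}K(X_n,X_\infty)<\infty$.

Now let $S=\Gamma$ be a countable group with identity $o$, and let $P(x,y)=p(x^{-1}y)$. Assume that left translations extend to homeomorphisms of $\overline S$, as they do for the Martin compactification. The Furstenberg entropy of the boundary is
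$$h=\mathbf E_o\log K(X_1,X_\infty)\in[0,\infty].$$
If $p$ has finite Shannon entropy $H(p)$ and $(\overline S,\nu)$ is the Poisson boundary, then $h$ equals the Avez entropy $\lim_nH(p^{*n})/n$ [KV]. This covers the Martin compactification. If $h=0$, then $\nu$ is a point mass and $\mathbf U=\nu$. Let $\rho=\limsup_np^{*n}(o)^{1/n}$.

**Theorem 3 (groups).** *Let $1<m<\infty$ and $0<h\le\infty$. The following hold $\mathbb P^*$-almost surely.*

1. *If the $L\log L$ condition holds and $\log m>h$, then $\mathbf U\ll\nu$.*
2. *If the $L\log L$ condition holds and $\log m\le h$, then $\mathbf U\perp\nu$.*
3. *If the $L\log L$ condition fails, then $\mathbf U\perp\nu$, however large $m$ is.*

*In case 1, if also $m\rho>1$, then $\mathbf U$ and $\nu$ are equivalent. This extra condition is automatic when $p$ is symmetric and $h$ is the Avez entropy.*

Cases 1 and 2 answer the question of [BKKS] affirmatively for irreducible walks, including the critical case. Case 1 also rules out the scenario suggested in [CH]. For example, simple random walk on the free group of rank two has $e^h=\sqrt3$, so binary branching gives a limit equivalent to $\nu$.

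**Theorem 4 (hyperbolic groups).** *Let $\Gamma$ be a non-elementary hyperbolic group and $\overline S$ its Gromov compactification. Fix a word metric and a visual metric $d(\xi,\xi')\asymp e^{-\varepsilon(\xi|\xi')}$ on $\partial\Gamma$. Let $p$ be irreducible with finite first moment, drift $\ell$ and Avez entropy $h$. Let $1<m<\infty$.*

*Under the $L\log L$ condition, $\mathbb P^*$-almost surely, for $\mathbf U$-a.e. $\xi$,*
$$\lim_{s\to0}\frac{\log\mathbf U\{\xi':d(\xi,\xi')\le s\}}{\log s}=\frac{\min(h,\log m)}{\varepsilon\ell}.$$
*If the condition fails, the lower limit is $0$ for $\mathbf U$-a.e. $\xi$, so $\mathbf U$ has Hausdorff dimension zero.*

When $m=\infty$, Theorems 1 and 2(a) apply, but we do not translate the criterion $I<\infty$ into a condition on $\mu$.

### 1.4 Standard tools

**(GW)** If $m<\infty$, then $Z_{n+1}/Z_n\to m$ almost surely on survival, by the Seneta–Heyde theorem. Under the $L\log L$ condition, $\mathbb EW=1$ and $W>0$ almost surely on survival, by the Kesten–Stigum theorem. See [LP].

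**(BC)** Lévy's Borel–Cantelli lemma: if $(\mathcal H_n)$ is a filtration and $E_n\in\mathcal H_{n+1}$, then almost surely infinitely many $E_n$ occur if and only if $\sum_n\Pr(E_n\mid\mathcal H_n)=\infty$.

**(RN)** Let $\alpha,\beta$ be probability measures on a $\sigma$-field generated by a filtration $(\mathcal A_n)$. Suppose $\alpha=M_n\beta$ on $\mathcal A_n$, and put $M=\limsup M_n$. Then $M<\infty$ $\beta$-a.s., and
$$\alpha=M\beta+\mathbf 1_{\{M=\infty\}}\alpha$$
[Du, Theorem 4.3.5]. Also $M_n\to M$ almost surely under both measures, because $M_n$ is a $\beta$-martingale and $1/M_n$ is an $\alpha$-supermartingale.

## 2. Proof of Theorem 1

Exchangeability replaces the moment assumptions. The same idea underlies Grey's martingale for ratios of branching processes [Gr].

Let $\mathcal E$ be the $\sigma$-field generated by all the numbers $\#\{v:|v|=j,\ L_v=k\}$, for $j,k\ge0$. It determines every $Z_j$, and hence the survival event. Let $\mathcal F_n$ be generated by $\mathcal E$, the tree up to generation $n$, and the positions up to generation $n$.

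Under $\mathbb P$, given the process up to generation $n$, the genealogical subtrees rooted in generation $n$ are i.i.d. Conditioning further on $\mathcal E$ reveals only symmetric functions of these subtrees. They are therefore exchangeable given $\mathcal F_n$, also under $\mathbb P^*$. In particular,
$$\mathbb E^*[L_v/Z_{n+1}\mid\mathcal F_n]=1/Z_n\qquad(|v|=n).\tag{1}$$

By (1), $(Z_k(v)/Z_k)_{k\ge|v|}$ is a bounded martingale. Its limit $\theta(v)$ satisfies
$$\mathbb E^*[\theta(v)\mid\mathcal F_k]=Z_k(v)/Z_k\qquad(k\ge|v|).\tag{2}$$
The root has mass $1$, and $\theta(v)$ is the sum of the masses of the finitely many children of $v$. So $\theta$ defines a probability measure on $\partial T$.

Given $T$, the positions along any fixed ray form a $P$-chain. By Fubini's theorem, $\Xi$ is defined $\theta$-a.e., and
$$\mathbb E^*[\mathbf U\mid\mathcal F_n,T]=\sum_{|v|=n}\theta(v)\nu_{X(v)}.\tag{3}$$
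Taking $n=0$ gives $\mathbb E^*[\mathbf U\mid T]=\nu$. Combining (2) and (3) gives
$$\mathbb E^*[\mathbf U\mid\mathcal F_n]=\sum_xU_n(x)\nu_x.\tag{4}$$

Fix $f\in C(\overline S)$ and put $u(x)=\nu_x(f)$. By (4) and martingale convergence, $U_n(u)\to\mathbf U(f)$ almost surely. It remains to show that $U_n(|f-u|)\to0$. Define
$$g(x)=\mathbf E_x\sup_{k\ge0}|f-u|(X_k).$$
Then $g$ is bounded, $g\ge|f-u|$ on $S$, and $Pg\le g$. Both $f(X_k)$ and $u(X_k)$ converge almost surely to $f(X_\infty)$, so
$$P^ng(o)=\mathbf E_o\sup_{k\ge n}|f-u|(X_k)\to0 .$$
By (1), $\mathbb E^*[U_{n+1}(g)\mid\mathcal F_n]=U_n(Pg)$. Thus $U_n(g)$ is a nonnegative supermartingale with mean $P^ng(o)\to0$, and it tends to $0$ almost surely.

Hence $U_n(f)\to\mathbf U(f)$ almost surely. Applying this to a countable dense subset of $C(\overline S)$ proves the theorem. ∎

## 3. An exact criterion on an arbitrary tree

In this section $T$ is any deterministic locally finite rooted tree, and $\theta$ is any probability measure on $\partial T$. We discard vertices with $\theta(v)=0$. Let $u>0$ be harmonic with $u(o)=1$, and put
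$$M_N=\sum_{|v|=N}\theta(v)u(X(v)),\qquad M=\limsup_NM_N .$$

Let $P_T$ be the law of the positions when every edge uses the kernel $P$. Define a second law $Q$ as follows. Choose $\eta$ according to $\theta$. Along $\eta$ use the Doob transform $P^u(x,y)=P(x,y)u(y)/u(x)$, and on all other edges use $P$.

Under $Q$, the path $X_n=X(\eta_n)$ is independent of $\eta$, and $1/u(X_n)$ is a positive martingale. So $u_\infty=\lim u(X_n)\in(0,\infty]$ exists. With $a_n$ and $a_\infty$ as before, put
$$I=\sum_na_nu(X_n)+a_\infty u_\infty .$$

**Proposition 5.** *The events $\{M<\infty\}$ and $\{I<\infty\}$ coincide $Q$-almost surely. Consequently $E_{P_T}M=Q(I<\infty)$.*

The change of measure is the classical spine method of [KP, LPP]. Related series conditions for multitype branching processes appear in [BK], and a nearly sharp criterion for cascades acting on general measures appears in [BJ]. The main point here is that $I<\infty$ is necessary, with no regularity assumption on $\theta$ or $u$.

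*Proof.* If $|v|=N$ and $F\ge0$ depends on the positions up to level $N$, then
$$E_Q[F;\eta_N=v]=E_{P_T}[F\,\theta(v)u(X(v))].$$
So $M_N$ is the density of $Q$ with respect to $P_T$ on these positions. By (RN), $M_N\to M$ $Q$-a.s. and $E_{P_T}M=Q(M<\infty)$. It suffices to prove the first assertion. Let $\mathcal G=\sigma(\eta,X_0,X_1,\dots)$.

**Step 1: $I<\infty$ implies $M<\infty$.** Put $R_N=u(X_N)/\inf_{n\ge N}u(X_n)\ge1$. Since $u$ is harmonic and $\theta(\eta_N)=\sum_{n\ge N}a_n+a_\infty$,
$$E_Q[M_N\mid\mathcal G]=\sum_{n<N}a_nu(X_n)+\theta(\eta_N)u(X_N)\le R_NI .$$
The maximal inequality for the martingale $(u(X_N)/u(X_n))_{n\ge N}$ gives $Q(R_N>t)\le1/t$. By Fatou's lemma, $\liminf R_N<\infty$ almost surely. The conditional Fatou lemma now gives $E_Q[M\mid\mathcal G]<\infty$ on $\{I<\infty\}$.

**Step 2: weights for subtrees.** For a non-root vertex $w$, let $M_N(w)$ be the part of the sum $M_N$ coming from $w$ and its descendants. Let $M(w)=\limsup_NM_N(w)\le M$.

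Suppose the parent of $w$ is at $x$. Let $P_{w,x}$ be the law of the positions in the subtree of $w$ when every edge uses $P$. Let $Q_{w,x}$ be their law when $P^u$ is used, from the parent onwards, along a ray drawn from $\theta$ conditioned to pass through $w$. Up to level $N$, the density of $Q_{w,x}$ with respect to $P_{w,x}$ is $M_N(w)/(\theta(w)u(x))$. By (RN), with $1/\infty=0$,
$$r(w,x):=E_{Q_{w,x}}\frac1{1+M(w)}=\frac1{\theta(w)u(x)}\,E_{P_{w,x}}\frac{M(w)}{1+M(w)}.\tag{5}$$

Under $Q$, given $\eta_{n+1},X_0,\dots,X_n$, the positions in the subtree of $\eta_{n+1}$ have law $Q_{\eta_{n+1},X_n}$. Hence
$$r(\eta_{n+1},X_n)\ge E_Q\Big[\frac1{1+M}\,\Big|\,\eta_{n+1},X_0,\dots,X_n\Big]\longrightarrow\gamma:=E_Q\Big[\frac1{1+M}\,\Big|\,\mathcal G\Big].\tag{6}$$
Since $E_Q[(1+M)^{-1};\gamma=0]=0$, we have $\gamma>0$ almost surely on $\{M<\infty\}$.

**Step 3: a weighted series converges.** Let $\mathcal C_n$ be the set of children of $\eta_n$ other than $\eta_{n+1}$, so that $a_n=\sum_{w\in\mathcal C_n}\theta(w)$. Put
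$$J=\sum_n\sum_{w\in\mathcal C_n}\theta(w)u(X_n)\,r(w,X_n).$$
Given $\mathcal G$, the positions in the subtrees of the vertices $w\in\bigcup_n\mathcal C_n$ are independent, with law $P_{w,X_n}$ for $w\in\mathcal C_n$. Each corresponding $M(w)$ is almost surely a true limit, so $\sum_wM(w)\le M$. Using $e^{-t}\le1-t/(1+t)$ and (5), we obtain
$$E_Q[e^{-M}\mid\mathcal G]\le\prod_n\prod_{w\in\mathcal C_n}\big(1-\theta(w)u(X_n)r(w,X_n)\big)\le e^{-J}.$$
The left side is positive almost surely on $\{M<\infty\}$. So $J<\infty$ on that event.

**Step 4: removing the weights.** Fix a rational $c>0$ and put
$$b_n=\frac1{\theta(\eta_n)}\sum_{w\text{ child of }\eta_n}\theta(w)\mathbf 1\{r(w,X_n)<c\}.$$
This is the conditional probability of $\{r(\eta_{n+1},X_n)<c\}$ given $\eta_n,X_0,\dots,X_n$. By (6), only finitely many of these events occur on $\{\gamma>c\}$. By (BC), $\sum_nb_n<\infty$ there.

On $\{M<\infty\}$ we have $\theta(\eta_n)u(X_n)\le C:=\sup_NM_N<\infty$ for all $n$, and hence $a_\infty u_\infty\le C$. Split each $\mathcal C_n$ according to whether $r(w,X_n)\ge c$. On $\{M<\infty,\ \gamma>c\}$ this gives
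$$I\le J/c+C\sum_nb_n+C<\infty .$$
Taking the union over $c$ completes the proof. ∎

## 4. The measure $\theta$ along a typical ray

We return to the Galton–Watson tree and the measure $\theta$ of Theorem 1. Part (i) of the next lemma is classical, due to Hawkes and to Lyons, Pemantle and Peres (see [LP]).

**Lemma 6.** *Assume the $L\log L$ condition.*

*(i) $\mathbb Q$-almost surely, $\theta(\eta_n)=m^{-n}e^{o(n)}$. In particular $a_\infty=0$.*

*(ii) Let $(t_n)$ be a deterministic positive sequence. Then $\sum_nm^na_nt_n$ is $\mathbb Q$-a.s. finite if $\sum_n\psi(t_n)<\infty$, and $\mathbb Q$-a.s. infinite otherwise.*

*Proof.* Let $W_v=\lim_km^{|v|-k}Z_k(v)$, so that $W\theta(v)=m^{-|v|}W_v$. Put $Y_n=\sum_{w\in\mathcal C_n}W_w$. Then
$$a_n=m^{-n-1}Y_n/W .$$
By (GW), $\widehat{\mathbb Q}=W\,\mathbb P(dT)\,\theta(d\eta)$ is a probability measure equivalent to the $\mathbb Q$-law of $(T,\eta)$. It gives $\{\eta_n=v\}$ the weight $m^{-n}W_v$. The variable $W_v$ has mean one and is independent of everything outside the subtree of $v$. Summing over $v$, we find for bounded $f_j$ that
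$$E_{\widehat{\mathbb Q}}\prod_{j<n}f_j(Y_j)=\prod_{j<n}\sum_{k\ge1}\frac{k\mu(k)}m\,\mathbb Ef_j\big(W^{(1)}+\dots+W^{(k-1)}\big),$$
where the $W^{(i)}$ are independent copies of $W$. So under $\widehat{\mathbb Q}$ the $Y_n$ are i.i.d. copies of $Y=\sum_{i=1}^{\hat L-1}W^{(i)}$, where $\hat L$ is independent of the $W^{(i)}$ and $\Pr(\hat L=k)=k\mu(k)/m$.

Similarly, $E_{\widehat{\mathbb Q}}f(W_{\eta_n})=\mathbb E[Wf(W)]$ for every $n$. Thus $\theta(\eta_n)=m^{-n}W_{\eta_n}/W\to0$ in probability, and $a_\infty=0$.

(i) By Jensen's inequality, $E\log(1+Y)\le E\log\hat L<\infty$, so $Y_n\le e^{o(n)}$ almost surely. Choose $c>0$ with $\Pr(Y>c)>0$. By the law of large numbers, the first $k\ge n$ with $Y_k>c$ is $n+o(n)$. Since $\theta(\eta_n)=\sum_{k\ge n}a_k$, these two facts give (i).

(ii) The series $\sum t_nY_n$ has independent nonnegative terms. It converges almost surely if $\sum E[1-e^{-t_nY}]<\infty$, and diverges almost surely otherwise.

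Let $s=\mathbb E[1-e^{-tW}]$. Since $\mathbb EW=1$, we have $s\asymp\min(1,t)$. Also $1-(1-s)^k\asymp\min(1,ks)$ uniformly over integers $k\ge0$. Therefore, with constants independent of $t$,
$$E[1-e^{-tY}]=E[1-(1-s)^{\hat L-1}]\asymp E\min(1,(\hat L-1)t)\asymp E\min(1,\hat Lt)=\psi(t)/m .$$
The last comparison uses $\Pr(\hat L\ge2)>0$. ∎

The next lemma is Aïdékon's theorem [A] that $\theta$ has dimension zero when the $L\log L$ condition fails. We include a short proof.

**Lemma 7.** *If $m<\infty$ and the $L\log L$ condition fails, then $\limsup_n\frac1n\log\theta(\eta_n)=0$ $\mathbb Q$-almost surely.*

*Proof.* Fix $1<\alpha<\beta<m$. Put
$$A_n=\frac1{Z_n}\sum_{|v|=n}L_v\mathbf 1\{\alpha^n\le L_v\le Z_n\},\qquad e_n=\sum_{\alpha^n\le k\le Z_n}k\mu(k),$$
with $A_n=0$ if $Z_n=0$. Under $\mathbb P$, given the tree up to generation $n$, the variable $A_n$ is a sum of independent $[0,1]$-valued variables with total mean $e_n$. Since $e^{-t}\le1-t/2$ on $[0,1]$, the process $\exp\sum_{j<n}(e_j/2-A_j)$ is a nonnegative supermartingale. It is therefore almost surely bounded.

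On survival, $Z_n\ge\beta^n$ eventually. The number of $n$ with $\alpha^n\le k\le\beta^n$ has order $\log k$, so $\sum e_n=\infty$. Hence $\sum A_n=\infty$. Since $Z_{n+1}/Z_n\to m$, the variables
$$s_n=\frac1{Z_{n+1}}\sum_{|v|=n}L_v\mathbf 1\{L_v\ge\alpha^n\}$$
also have infinite sum $\mathbb P^*$-almost surely.

For $|v|=n$, (2) and exchangeability give
$$\mathbb E^*[\theta(v)\mathbf 1\{L_v\ge\alpha^n\}\mid\mathcal F_n]=s_n/Z_n,\qquad\mathbb E^*[\theta(v)\mid\mathcal F_n]=1/Z_n .$$
So $\mathbb Q(L_{\eta_n}\ge\alpha^n\mid\mathcal F_n,\eta_n)=s_n$. By (BC), $L_{\eta_n}\ge\alpha^n$ infinitely often.

The vertices $v$ of generation $n$ with $\theta(v)<n^{-2}L_v/Z_{n+1}$ have total $\theta$-mass at most $n^{-2}$. Hence $\theta(\eta_n)\ge n^{-2}L_{\eta_n}/Z_{n+1}$ eventually. It follows that $\limsup\frac1n\log\theta(\eta_n)\ge\log(\alpha/m)$. Let $\alpha\uparrow m$. ∎

## 5. Proof of Theorem 2

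(a) Fix $T$, and let $\omega$ denote the positions. Put
$$M_N(\xi)=\sum_{|v|=N}\theta(v)K(X(v),\xi),\qquad M(\xi)=\limsup_NM_N(\xi).$$
Given $T$, the $\mathbb Q$-law of $(\omega,X_\infty)$ is $P_T(d\omega)\mathbf U(d\xi)$. Consider the $\sigma$-field generated by $\xi$ and the positions up to level $N$. By (3), the density of this law with respect to $P_T\otimes\nu$ on that $\sigma$-field is $M_N(\xi)$. By (RN) and uniqueness of disintegration, for almost every $\omega$,
$$\mathbf U=M\nu+\mathbf 1_{\{M=\infty\}}\mathbf U,\qquad\nu(M=\infty)=0 .$$
Thus $\mathbf U_{ac}$ and $\mathbf U_s$ are the restrictions of $\mathbf U$ to $\{M<\infty\}$ and $\{M=\infty\}$.

The Markov property gives, with $x_0=o$,
$$\mathbf P_o(X_1=x_1,\dots,X_n=x_n,\ X_\infty\in d\xi)=\prod_{j<n}P(x_j,x_{j+1})\;K(x_n,\xi)\,\nu(d\xi).$$
So, given $X_\infty=\xi$, the path is the Doob transform by $u=K(\cdot,\xi)$. Consequently, the conditional law of $(\omega,\eta)$ given $T$ and $X_\infty=\xi$ is the law $Q$ of Section 3 for this $u$. By Proposition 5, $\mathbb Q$-almost surely,
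$$M(\Xi(\eta))<\infty\iff I(\eta)<\infty .$$
This proves the formulas for $\mathbf U_{ac}$ and $\mathbf U_s$.

For the density, apply (RN) to $d\mathbb P^*\,\mathbf U(d\xi)$ and $\mathbb P^*\otimes\nu$, with the filtration generated by $\mathcal F_n$ and $\xi$. By (4), the densities are $\sum_xU_n(x)K(x,\xi)$. As above, their limit is the density of $\mathbf U_{ac}$.

(b) The path $(X_n)$ is independent of $(T,\eta)$. Condition on it and apply Lemma 6 with $t_n=m^{-n}K(X_n,X_\infty)$. This gives $\{I<\infty\}=\mathcal R$ almost surely. By (a),
$$\mathbb E^*[\mathbf U_{ac}(A)\mid T]=\mathbf P_o(\{X_\infty\in A\}\cap\mathcal R).$$
Multiplying by $W$ and integrating under $\mathbb P$ gives the formula for $\mathbb E\mathbf W_{ac}$.

Since $\psi(t)\le\psi(mt)\le m\psi(t)$, the event $\mathcal R$ is shift-invariant. In the Martin compactification, $X_\infty$ generates the invariant $\sigma$-field modulo null sets [Dy]. So $\mathcal R=\{X_\infty\in R\}$ almost surely for some Borel set $R$, and (a) gives $\mathbf W_{ac}=\mathbf W|_R$. ∎

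## 6. Proof of Theorem 3

Write $X_n=g_1\cdots g_n$ with i.i.d. increments. Since $\nu_x=x\nu$, we have $K(xy,\xi)=K(x,\xi)K(y,x^{-1}\xi)$ for $\nu$-a.e. $\xi$. Put $K_n=K(X_n,X_\infty)$. Then
$$\log K_n=\sum_{j<n}F_j,\qquad F_j=\log K(g_{j+1},X_j^{-1}X_\infty).$$
Each $F_j$ is the same function of $(g_{j+1},g_{j+2},\dots)$, so $(F_j)$ is stationary and ergodic, with mean $h$. The negative part of $F_0$ is integrable because $\mathbf E_oe^{-F_0}=1$. By the ergodic theorem,
$$\tfrac1n\log K_n\to h\quad\text{almost surely.}\tag{7}$$
By Theorem 2(a), it suffices to decide whether $I$ is finite.

**Case 1.** By Lemma 6(i) and (7), $a_\infty=0$ and $a_nK_n\le e^{(h-\log m)n+o(n)}$. So $I<\infty$ almost surely.

**Case 2.** If $\log m<h$, then $m^{-n}K_n\to\infty$ by (7).

If $\log m=h$, then $\log(m^{-n}K_n)$ is the $n$-th partial sum of an integrable stationary ergodic sequence of mean zero. Atkinson's theorem [At] states that such sums almost surely return to every neighbourhood of $0$ infinitely often.

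In both situations $m^{-n}K_n\ge1/2$ infinitely often. So $\mathcal R$ has probability zero, and $I=\infty$ almost surely by Theorem 2(b).

**Case 3.** Fix $0<c<h$. By (7), $K_n\ge e^{cn}$ eventually. On $\{I<\infty\}$ this forces $a_\infty=0$ and $a_n=O(e^{-cn})$, and hence $\theta(\eta_n)=O(e^{-cn})$. By Lemma 7 this has probability zero.

**Equivalence.** Assume case 1 and $m\rho>1$. We first recall the standard proof that $o$ is occupied infinitely often on survival. Choose $k$ with $m^kp^{*k}(o)>1$. For any particle, the lines of descent that are back at its position after every $k$ steps form a supercritical Galton–Watson process. On survival $Z_n\to\infty$, so one of these processes survives almost surely. Some site is therefore occupied infinitely often, and by irreducibility so is $o$.

Consider the nonnegative martingale limit
$$V(\xi)=\lim_nm^{-n}\sum_{|v|=n}K(X(v),\xi).$$
It equals $WD(\xi)$ on survival. Since $\mathbf U\ll\nu$, Theorem 2(a) gives $\int\mathbb EV(\xi)\,\nu(d\xi)=\mathbb EW=1$. Also $\mathbb EV(\xi)\le1$, so $\mathbb EV(\xi)=1$ for $\nu$-a.e. $\xi$.

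Fix such a $\xi$, and let $q=\mathbb P(V(\xi)>0)>0$. Whenever generation $n$ has a particle at $o$, the conditional probability of $\{V(\xi)>0\}$ given the process up to generation $n$ is at least $q$. By Lévy's zero–one law, $V(\xi)>0$ almost surely on survival. By Fubini's theorem, $\mathbb P^*$-almost surely $D>0$ $\nu$-a.e. So $\mathbf U$ and $\nu$ are equivalent.

Finally, if $p$ is symmetric, Jensen's inequality gives
$$H(p^{*n})\ge-\log\sum_xp^{*n}(x)^2=-\log p^{*2n}(o).$$
So the Avez entropy satisfies Avez's inequality $h\ge-2\log\rho$, and $m>e^h$ implies $m\rho>1$. ∎

## 7. Proof of Theorem 4

For $r\in\mathbb R$, let $\Delta(\xi,r)$ be the closed ball in $\partial\Gamma$ of radius $e^{-\varepsilon r}$ about $\xi$. The triangle inequality and hyperbolicity give a constant $C$ such that, for all $x\in\Gamma$,
$$x^{-1}\Delta(\xi,r)\subset\Delta(x^{-1}\xi,\,r-|x|-C),\tag{8}$$
$$\min\{(x|\xi),(x|\xi')\}\ge r+C\ \Longrightarrow\ \xi'\in\Delta(\xi,r).\tag{9}$$

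We use two known results. By Kaimanovich [K], we have $H(p)<\infty$ and $h,\ell>0$, and the walk converges to $\partial\Gamma$ while staying within distance $o(n)$ of a geodesic ray. In particular,
$$|X_n|/n\to\ell,\qquad(X_n|X_\infty)/n\to\ell\qquad\text{almost surely.}\tag{10}$$
By Tanaka [T, Theorem 1.1],
$$-\tfrac1r\log\nu(\Delta(\xi,r))\to h/\ell\quad\text{as }r\to\infty,\text{ for $\nu$-a.e. }\xi.\tag{11}$$

Put $\phi(r)=-\frac1r\log\mathbf U(\Delta(X_\infty,r))$. Under $\mathbb Q$, given the branching random walk, $X_\infty$ has law $\mathbf U$. We must therefore show that, $\mathbb Q$-almost surely, $\phi(r)\to\min(h,\log m)/\ell$ under the $L\log L$ condition, and $\liminf\phi(r)=0$ otherwise. By monotonicity of the balls, it suffices to consider $r$ in arithmetic progressions.

**Step 1: comparison with $\theta$.** Fix $0<\ell'<\ell$ and let
$$G_k=\{\zeta\in\partial T:(X(\zeta_n)|\Xi(\zeta))\ge\ell'n+C\text{ for all }n\ge k\}.$$
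By (10), $\theta(\bigcup_kG_k)=1$ almost surely. Apply Lévy's zero–one law on $(\partial T,\theta)$. For $\theta$-a.e. $\eta\in G_k$ and all large $n$, the rays of $G_k$ through $\eta_n$ have mass at least $\theta(\eta_n)/2$. By (9), their limits lie in $\Delta(\Xi(\eta),\ell'n)$. Hence
$$\mathbf U(\Delta(X_\infty,\ell'n))\ge\theta(\eta_n)/2\quad\text{eventually.}$$

If the $L\log L$ condition fails, Lemma 7 gives $\liminf\phi=0$, as required. From now on assume that it holds. Lemma 6(i), with $\ell'\uparrow\ell$, gives $\limsup\phi\le(\log m)/\ell$.

**Step 2: comparison with $\nu$.** Let $C'=\varepsilon^{-1}\log2$ and
$$E_n=\{\xi:\mathbf U(\Delta(\xi,n-C'))<n^{-2}\nu(\Delta(\xi,n))\}.$$
Take a maximal disjoint family of balls $\Delta(\xi_i,n)$ with centres in $E_n$. It is countable, and the doubled balls $\Delta(\xi_i,n-C')$ cover $E_n$. Thus $\mathbf U(E_n)\le n^{-2}$, and $\mathbf U$-a.e. point lies in only finitely many $E_n$. Since $X_\infty$ has law $\nu$ under $\mathbb Q$, (11) gives $\limsup\phi\le h/\ell$.

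**Step 3: the lower bound.** Fix $0<\kappa<h/\ell$. By (11),
$$c(\xi)=\sup_{r\in\mathbb R}e^{\kappa r}\nu(\Delta(\xi,r))$$
is finite $\nu$-a.e. Choose $c_0$ with $\nu(c\le c_0)>0$.

The sequence $\xi_j=X_j^{-1}X_\infty$ is stationary and ergodic with marginal $\nu$. Let $j=j(n)$ be the largest $j\le n$ with $c(\xi_j)\le c_0$, or $0$ if there is none. Then $c(\xi_j)\le\max(c_0,c(\xi_0))$, and $n-j=o(n)$ by the ergodic theorem.

Harmonicity gives $\nu_{X_j}\ge p(g_{j+1})\cdots p(g_n)\,\nu_{X_n}$. Since $H(p)<\infty$ and $n-j=o(n)$, the law of large numbers shows that this product is $e^{-o(n)}$. Using (8) and (10), we obtain
$$\nu_{X_n}(\Delta(X_\infty,r))\le e^{o(n)}\,\nu\big(\Delta(\xi_j,r-|X_j|-C)\big)\le e^{-\kappa(r-\ell n)+o(n)},\tag{12}$$
where the error terms do not depend on $r$.

Let $\mathcal G=\sigma(T,\eta,X_0,X_1,\dots)$. Given $\mathcal G$, a ray whose last common vertex with $\eta$ is $\eta_n$ has a limit with law $\nu_{X_n}$. By (12) and Lemma 6(i),
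$$
\begin{aligned}
E_{\mathbb Q}[\mathbf U(\Delta(X_\infty,\ell N))\mid\mathcal G]
&\le\theta(\eta_N)+\sum_{n<N}a_n\,\nu_{X_n}(\Delta(X_\infty,\ell N))\\
&\le e^{o(N)}\sum_{n\le N}m^{-n}e^{-\kappa\ell(N-n)}\\
&\le e^{-N\min(\log m,\,\kappa\ell)+o(N)}.
\end{aligned}
$$
By Markov's inequality and the Borel–Cantelli lemma, $\mathbf U(\Delta(X_\infty,\ell N))$ is eventually at most $N^2$ times its conditional expectation. Hence $\liminf\phi\ge\min((\log m)/\ell,\kappa)$. Letting $\kappa\uparrow h/\ell$ completes the proof. ∎
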